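\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the stabilization of $q$-deformed rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$q$-rationals, $q$-real numbers, $q$-continued fractions, stabilization.}

\begin{abstract}
Morier-Genoud and Ovsienko proved that the Taylor coefficients of $q$-deformed rationals
stabilize along every sequence of rationals converging to an irrational number.
We deduce this theorem directly from the definition, by a short induction on the order of the coefficient.
\end{abstract}

\maketitle

\section{Introduction}\label{IntSec}

The $q$-deformed real numbers of Morier-Genoud and Ovsienko~\cite{MGOreal} owe their existence to a single theorem.
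The purpose of this note is to prove it in a few lines.

The construction starts from the polynomials $[a]_q=1+q+\cdots+q^{a-1}$ and their extension~\cite{MGOrat}
to rational numbers, which assigns a rational function $[y]_q$ to each rational $y\geq1$.
We identify this function with its Taylor series at $q=0$,
$$
[y]_q=\sum_{k\geq0}\varkappa_k(y)\,q^k,
$$
and regard each coefficient $\varkappa_k$ as a function of~$y$.
The main result of~\cite{MGOreal} is the following.

\begin{thm}
\label{ConvThm}
Let $x\geq1$ be irrational and let $k\geq0$.
There is an integer $\varkappa_k(x)$ such that $\varkappa_k(y)=\varkappa_k(x)$ for all rationals~$y$
in some open interval containing~$x$.
In particular, for any sequence of rationals $x_n\to x$, the coefficients $\varkappa_k(x_n)$ are eventually constant,
and their limit is an integer independent of the sequence.
\end{thm}

One then defines $[x]_q:=\sum_{k\geq0}\varkappa_k(x)\,q^k$.

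The proof in~\cite{MGOreal} has two stages.
Consecutive convergents of~$x$ are compared through a matrix formula and its determinant.
The comparison is then carried to all rationals between them by an induction over triangles of the weighted Farey graph,
which relies on the equivalence of the different definitions of $q$-rationals.
Etingof~\cite[Section~2.2]{Eti} gives a compact version of the first stage for negative continued fractions,
based on continuants and their determinant identity.
The theorem was extended to higher continued fractions in~\cite{BOSZ}.

Our proof uses no convergents, continuants, determinants or Farey graph.
Delete the first two partial quotients of~$y$, and call the resulting number~$z$.
The definition shows that the $k$th coefficient of $[y]_q$ is determined by these two quotients and
by coefficients of $[z]_q$ of \emph{lower} order.
So one can argue by induction on~$k$, for all irrationals at once.
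Existence of the limit and independence of the sequence are obtained in the same step.

The ingredients are not new.
That a formal continued fraction is determined, up to a given order, by its first levels is a classical principle;
see~\cite{Fla}.
The recursion we use appears in~\cite[Section~4]{MGOreal} as a fixed point equation for the golden and silver ratios,
in a form credited there to Zeilberger.
The closest later works are those of Etingof~\cite[Section~3.2]{Eti}, who iterates a $q$-adic estimate on tails
while computing~$[e]_q$, and of Etingof and Ovsienko~\cite{EO}, who expand a recursion on tails into a sum over trees,
taking Theorem~\ref{ConvThm} as known.
Propp~\cite{Pro} proves an analogue for fixed real $q>0$, using local constancy of the partial quotients
and a contraction in Hilbert's projective metric.
The point of this note is that the recursion on tails is enough to prove Theorem~\ref{ConvThm} itself.

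The same recursion gives the exact rate of stabilization.
For a rational $r\geq1$, let $h(r)$ be the sum of its partial quotients.
This sum does not depend on the choice of the regular continued fraction expansion, and $h(1)=1$.

\begin{prop}
\label{RateProp}
Let $1\leq u<v$ be real numbers, and let $N$ be the least value of $h(r)$ over the rationals $u<r\leq v$.
Then
$$
[v]_q-[u]_q=q^{N-1}+O(q^{N}).
$$
\end{prop}

This supplement is not used in the proof of Theorem~\ref{ConvThm}.
It sharpens \cite[Proposition~1.1 and Lemma~3.1]{MGOreal}.
For related results, on injectivity of $x\mapsto[x]_q$ and on the functions~$\varkappa_k$, see~\cite{Jou,Eti,EO}.

In Section~\ref{RatSec} we state the definition of $q$-rationals and read off the recursion.
In Section~\ref{ProofSec} we prove Theorem~\ref{ConvThm}, then Proposition~\ref{RateProp},
and close with remarks on convergents and on rational limits.

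\section{$q$-deformed rationals}\label{RatSec}

This section contains everything we need about $q$-rationals.
Only their definition is taken from the literature.

\subsection{$q$-deformed continued fractions}
Each rational $y>1$ has exactly one regular continued fraction expansion of even length,
$y=[a_1,\ldots,a_{2m}]$, with integers $a_i\geq1$.
By definition (see~\cite{MGOrat} or \cite[Section~2.3]{MGOreal}),
\begin{equation}
\label{DefEq}
[y]_q=
[a_1]_{q}+\cfrac{q^{a_1}}{[a_2]_{q^{-1}}
 +\cfrac{q^{-a_2}}{[a_3]_{q}
 +\cfrac{q^{a_3}}{\ddots+\cfrac{q^{a_{2m-1}}}{[a_{2m}]_{q^{-1}}}}}}\;,
\end{equation}
where $q$ and $q^{-1}$ alternate from one level to the next.
One also has $[1]_q=1$.

\subsection{Removing two partial quotients}
For integers $a,b\geq1$, put
$$
f_{a,b}(z)=a+\cfrac{1}{b+\cfrac{1}{z}}\;.
$$
If $z>1$ is rational, the even expansion of $f_{a,b}(z)$ consists of $a,b$ followed by the even expansion of~$z$.
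Since $q^b\,[b]_{q^{-1}}=q\,[b]_q$, the cases $m=1$ and $m>1$ of~\eqref{DefEq} read
\begin{align}
\label{BaseEq}
\left[a+\tfrac1b\right]_q&=[a]_q+\frac{q^{a+b-1}}{[b]_q},\\[4pt]
\label{RecEq}
\left[f_{a,b}(z)\right]_q&=[a]_q+q^{a+b}\,\frac{[z]_q}{1+q\,[b]_q\,[z]_q}.
\end{align}
Every element of $1+q\Z[[q]]$ is invertible in $\Z[[q]]$.
By induction on~$m$, these two formulas therefore give
\begin{equation}
\label{IntEq}
[y]_q\in1+q\Z[[q]]
\qquad\text{for every rational }y\geq1.
\end{equation}

\section{The stabilization phenomenon}\label{ProofSec}

We now apply~\eqref{RecEq}, first to prove the theorem and then to find the rate.

\subsection{Proof of Theorem~\ref{ConvThm}}
Expanding the fraction in~\eqref{RecEq} as a geometric series, we get
$$
\left[f_{a,b}(z)\right]_q=[a]_q+q^{a+b}\Bigl([z]_q-q\,[b]_q\,[z]_q^2+q^2\,[b]_q^2\,[z]_q^3-\cdots\Bigr).
$$
Because of the factor $q^{a+b}$, the coefficient of $q^k$ depends only on $a$, $b$ and the $\varkappa_j(z)$ with $j<k$.

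We argue by induction on~$k$.
Assume the theorem for all orders $j<k$ and all irrationals greater than~$1$; for $k=0$ nothing is assumed.
Let $a,b$ be the first two partial quotients of~$x$, so that $x=f_{a,b}(x')$ with $x'>1$ irrational.
By the hypothesis, $x'$ lies in an open interval $J\subset(1,\infty)$
on whose rational points all the $\varkappa_j$ with $j<k$ are constant.
The map $f_{a,b}$ is fractional-linear with integer coefficients, and is increasing on~$J$.
So $f_{a,b}(J)$ is an open interval containing~$x$,
and its rational points are the $f_{a,b}(z)$ with $z\in J$ rational.
By the previous paragraph, $\varkappa_k$ takes the same value at all these points.
This value is an integer by~\eqref{IntEq}.
\qed

\begin{ex}
The golden ratio $\varphi$ is a fixed point of $f_{1,1}$.
Start from $J=(1,\infty)$, where $[y]_q=1+O(q)$, and apply $f_{1,1}$ repeatedly.
Each step gives a smaller interval around~$\varphi$ and two more coefficients:
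$$
\begin{array}{ll}
\frac32<y<2:&[y]_q=1+q^2+O(q^3),\\[5pt]
\frac85<y<\frac53:&[y]_q=1+q^2-q^3+2q^4+O(q^5),\\[5pt]
\frac{21}{13}<y<\frac{13}{8}:\quad&[y]_q=1+q^2-q^3+2q^4-4q^5+8q^6+O(q^7).
\end{array}
$$
\end{ex}

\subsection{Proof of Proposition~\ref{RateProp}}
Only finitely many rationals $r\geq1$ have $h(r)\leq N$.
By Theorem~\ref{ConvThm}, we can therefore replace an irrational endpoint by a nearby rational
without changing $N$ or the corresponding series modulo~$q^N$.
So assume that $u$ and $v$ are rational.

The map $f_{a,b}$ is an increasing bijection from $[1,\infty)$ onto
$$
I_{a,b}=\left[\,a+\tfrac1{b+1},\;a+\tfrac1b\,\right),
$$
and for fixed $a$ these intervals partition $(a,a+1)$.
Formula~\eqref{RecEq} remains true for $z=1$, where it is~\eqref{BaseEq} with $b+1$ in place of~$b$.
Moreover, $h(f_{a,b}(z))=a+b+h(z)$ for every rational $z\geq1$.
Thus every rational $y\in I_{a,b}$ satisfies
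\begin{equation}
\label{LeadEq}
[y]_q=[a]_q+q^{a+b}+O(q^{a+b+1}),
\qquad\qquad
h(y)\geq a+b+1,
\end{equation}
and the inequality is an equality at the left endpoint.
We set $a=\lfloor u\rfloor$ and use induction on~$N$.
There are three cases.

\begin{enumerate}
\item
Suppose that $v\geq a+1$.
Every rational $r>a$ has $h(r)\geq a+1$, with equality for $r=a+1$, so $N=a+1$.
By~\eqref{LeadEq}, or trivially for integers, $[u]_q\equiv[a]_q$ and $[v]_q\equiv[a]_q+q^a$ modulo~$q^{a+1}$.

\item
Suppose that $v\in I_{a,b}$ and $u\notin I_{a,b}$.
Then $u=a$, or $u\in I_{a,c}$ with $c>b$.
The interval $(u,v]$ contains $a+\frac1{b+1}$ and is covered by the $I_{a,c}$ with $c\geq b$, so $N=a+b+1$.
By~\eqref{LeadEq}, $[u]_q\equiv[a]_q$ and $[v]_q\equiv[a]_q+q^{a+b}$ modulo~$q^{a+b+1}$.

\item
Suppose that $u=f_{a,b}(u')$ and $v=f_{a,b}(v')$ with $1\leq u'<v'$.
The least value of $h$ on $(u',v']$ is $N-a-b$, and~\eqref{RecEq} gives
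$$
[v]_q-[u]_q=
\frac{q^{a+b}\left([v']_q-[u']_q\right)}{\left(1+q\,[b]_q\,[u']_q\right)\left(1+q\,[b]_q\,[v']_q\right)}.
$$
The denominator has constant term~$1$, so the induction hypothesis for $u',v'$ gives the result.
\qed
\end{enumerate}

\begin{rem}
Let $x_{n-1}$ and $x_n=[a_1,\ldots,a_n]$ be consecutive convergents of an irrational $x>1$.
A rational strictly between them has the form $[a_1,\ldots,a_{n-1},w]$ with $w>a_n$ rational,
so its value of~$h$ exceeds $a_1+\cdots+a_n$.
Hence $N$ is the value of~$h$ at the larger convergent, which is the one of even index.
For even~$n$, the two series first differ at the order $a_1+\cdots+a_n-1$,
as stated in \cite[Proposition~1.1]{MGOreal}.
For odd~$n$, that exponent should read $a_1+\cdots+a_{n-1}-1$.
For example, the convergents $x_2=2$ and $x_3=\frac32$ of~$\varphi$ give $1+q$ and $1+q^2-\cdots$,
which already differ at the order~$1$.
\end{rem}

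\begin{rem}
Let $r>1$ be rational and $k\geq0$.
For small $\varepsilon>0$, no rational in $(r-\varepsilon,r+\varepsilon)$, except possibly~$r$, has $h\leq k$.
By Proposition~\ref{RateProp}, the series $[y]_q$ is then constant modulo~$q^k$
on $(r-\varepsilon,r)$ and on $[r,r+\varepsilon)$.
So stabilization takes place on each side of~$r$.
The limit from the right is $[r]_q$, and the limit from the left first differs from it at the order $h(r)-1$.
This asymmetry was noticed in \cite[Remark~3.2]{MGOreal};
the limits from the left are the left $q$-rationals studied in~\cite{BBL,Jou}.
\end{rem}

\end{document}
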